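\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corintro}{Corollary 3.3}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mtop}{M_S^{\mathrm{top}}}
\newcommand{\Mst}{M^{st}_{a,b}}
\numberwithin{equation}{section}

\begin{document}
\title[Stable surfaces isogenous to a product]{A Short Proof of Liu's Theorem on\\ Stable Surfaces Isogenous to a Product}
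\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Liu proved that certain quotients of products of stable curves have unobstructed $\QQ$-Gorenstein deformations, and so found connected components of the moduli space of stable surfaces. We give a short proof of both results. The group acts freely on the canonical bundle minus its zero section, so the problem becomes one of lifting an \'etale cover.
\end{abstract}

\subjclass[2020]{14J10; 14B07}

\maketitle

\section*{Introduction}
The stable surfaces of Koll\'ar and Shepherd-Barron \cite{KSB88} compactify the moduli space of surfaces of general type. The closure of a connected component need not be a connected component of the compactification, because a limit surface may deform in new directions.

Catanese \cite{Cat00,Cat03} determined the moduli of surfaces isogenous to a product, and van Opstall \cite{vO06} showed that their stable limits are quotients $X=Z/G$ of a product $Z$ of two stable curves. Liu \cite[Theorem 3.3]{Liu12} proved that such a quotient has a smooth $\QQ$-Gorenstein deformation space if its singularities are of four specified types. This is contained in Theorem \ref{smooth} below. He deduced the following \cite[Corollary 3.5]{Liu12}.

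\begin{corintro}
Let $S=(C\times D)/G$ be isogenous to a product and of unmixed type, with $(C,G)$ a triangle curve. Put $a=K_S^2$ and $b=\chi(\cO_S)$. In the moduli space $\Mst$ of stable surfaces, the closure of the locus $\Mtop$ of smooth surfaces with the topological type of $S$ is a union of connected components.
\end{corintro}

Liu first classifies the stabilizers that occur in a degeneration. He then uses Hacking's $\QQ$-Gorenstein deformation theory \cite{Hac04} to compare the tangent sheaves, the sheaves $\mathcal T^1$ and the local-to-global sequences of $Z$ and $X$. Our proof needs none of these steps, and we do not reprove the classification. We use only that $G$ acts \emph{freely} on the $\Gm$-bundle $P(Z)$ associated with $\omega_Z$. For the degenerations in the corollary, this follows from the Lefschetz fixed point theorem for a disc and an annulus. A $\QQ$-Gorenstein deformation of $X$ deforms $P(Z)/G$, essentially by definition. The \'etale cover $P(Z)$ deforms with it, and dividing by $\Gm$ gives an equivariant deformation of $Z$.

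The space $P$ and the freeness condition come from Abramovich and Hassett \cite[Sections 2 and 5]{AH11}, who use them to identify $\QQ$-Gorenstein families with flat families of canonical covering stacks; see also \cite[Section 3]{Hac04}. That identification is applied to products in \cite{BHPS13} and to fibrations in \cite{Pat16}, and Proposition \ref{lift} could also be deduced from it. Lifting the cover on $P$ itself makes the identification unnecessary, and needs neither stacks nor an obstruction theory. The use of stable reduction in Proposition \ref{boundary} and the K\"unneth computation in Theorem \ref{smooth} are due to van Opstall \cite{vO06,vO05}; we include both arguments. As in \cite{Liu12}, the corollary also relies on Catanese's description of $\Mtop$ and on the existence of $\Mst$.

\section{Preliminaries}
\subsection{Notation}
All schemes are over $\CC$, and $G$ is a finite group. A \emph{fixed point} of a $G$-action is a point $z$ whose stabilizer $G_z$ is nontrivial. The fibre of a line bundle $L$ at $z$ is $L|_z$. The letter $A$ denotes an Artinian local $\CC$-algebra with maximal ideal $\mathfrak m$ and residue field $\CC$.

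\subsection{Surfaces isogenous to a product}
A surface \emph{isogenous to a product, of unmixed type}, is a quotient $S=(C\times D)/G$ by a free diagonal action, where $C,D$ are smooth projective curves of genus at least two. As usual, $G$ is taken to act faithfully on each curve \cite[Proposition 3.13]{Cat00}. We call $(C,G)$ a \emph{triangle curve} if $C\to C/G\cong\mathbb P^1$ has exactly three branch points.

\begin{theorem}[{\cite[Theorem 3.3 and its proof]{Cat03}}]\label{catanese}
Every smooth projective surface homeomorphic to $S$ is a quotient $(C'\times D')/G$ by a free diagonal action, where the smooth curves $C'$ and $D'$ are $G$-equivariantly homeomorphic to $C$ and $D$, possibly reversing orientation.
\end{theorem}

\subsection{\'Etale covers}
We use the invariance of \'etale covers under nilpotent thickenings. The subscript $0$ denotes the closed fibre.

\begin{lemma}[{\cite[Expos\'e I, 5.5 and 8.3]{SGA1}}]\label{etale}
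Let $Y$ be an $A$-scheme. Every finite \'etale cover of $Y_0$ is the closed fibre $\cP_0$ of a finite \'etale cover $\cP\to Y$. For every $Y$-scheme $T$, each $Y_0$-morphism $T_0\to\cP_0$ extends uniquely to a $Y$-morphism $T\to\cP$.
\end{lemma}

\subsection{$\QQ$-Gorenstein families}\label{qg}
A \emph{stable surface} is a connected projective surface with semi log canonical singularities and ample canonical class. A flat projective family $\cX\to B$ of stable surfaces is \emph{$\QQ$-Gorenstein} if all reflexive powers $\omega^{[m]}_{\cX/B}$, $m\in\ZZ$, commute with base change.

If $B=\Spec A$, then $\cF=\omega^{[m]}_{\cX/A}$ is flat over $A$. Indeed, the surjections $(\mathfrak m^i/\mathfrak m^{i+1})\otimes\omega_{\cX_0}^{[m]}\to\mathfrak m^i\cF/\mathfrak m^{i+1}\cF$ are injective on the Gorenstein locus and have torsion-free source, so they are bijective.

The next lemma is standard; compare \cite{vO06} and \cite[Section 2]{JT26}.

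\begin{lemma}\label{quotient}
Let $\cZ\to B$ be a flat projective family of products of two stable curves, with $B$ Noetherian. Let $G$ act on $\cZ$ over $B$ with finitely many fixed points in each fibre, and let $\pi\colon\cZ\to\cX$ be the quotient. Then $\cX\to B$ is a $\QQ$-Gorenstein family of stable surfaces with fibres $\cZ_b/G$, and
\begin{equation}\label{powers}
\omega^{[m]}_{\cX/B}=(\pi_*\omega_{\cZ/B}^{m})^G\qquad(m\in\ZZ).
\end{equation}
\end{lemma}
\begin{proof}
By averaging, the right side $\cF_m$ is a direct summand of $\pi_*\omega^m_{\cZ/B}$. So it is flat over $B$, commutes with base change, and is $S_2$ on the fibres. This applies in particular to $\cF_0=\cO_\cX$. Let $j\colon U\hookrightarrow\cX$ be the complement of the image of the fixed points. Since $\pi$ is \'etale over $U$, \eqref{powers} holds there. Outside $U$ each $\cF_m$ has depth at least two, so $\cF_m=j_*j^*\cF_m$. The dual of any coherent sheaf inherits this property from $\cO_\cX$. Hence \eqref{powers} holds everywhere.

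The line bundle $\omega_{\cZ/B}^{|G|}$ descends to a relatively ample one on $\cX$. Each $\cZ_b$ is semi log canonical, since its normalization is smooth with normal crossing conductor. As $\cZ_b\to\cX_b$ is \'etale in codimension one, so is $\cX_b$ semi log canonical, by \cite[Proposition 5.20]{KM98} applied to the normalizations.
\end{proof}

\subsection{The moduli space}\label{moduli}
The $\QQ$-Gorenstein families with $K^2=a$ and $\chi(\cO)=b$ form a Deligne--Mumford stack with projective coarse moduli space $\Mst$; see \cite{Ko23} and \cite[Section 2]{BHPS13}. Thus the completed local ring of $\Mst$ at $[X]$ is $R^{\Aut(X)}$, where $R$ pro-represents the $\QQ$-Gorenstein deformations of $X$ and $\Aut(X)$ is finite. In particular, $\Mst$ is normal at $[X]$ if $R$ is regular.

\section{Stable degenerations and the canonical bundle}
Let $G$ act on a product $Z$ of two stable curves, not necessarily diagonally. It then acts on the $\Gm$-bundle
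\[
P(Z)=\Spec_Z\bigoplus_{m\in\ZZ}\omega_Z^m .
\]
We consider the following condition.
\begin{enumerate}
\item[(F)] $G$ has finitely many fixed points on $Z$, and none on $P(Z)$.
\end{enumerate}
The second part says that each stabilizer $G_z$ acts faithfully on the line $\omega_Z|_z$. In this section we check (F) in the two situations considered by Liu.

\subsection{Degenerations with a triangle curve}
Let $(\Delta,0)$ denote a smooth pointed curve. The following lemma replaces the local analysis of \cite[Section 2]{Liu12}.

\begin{lemma}\label{lefschetz}
Let $\cD\to\Delta$ be a family of stable curves and $g$ an automorphism of finite order over $\Delta$. Suppose that for $t\ne0$ the curve $\cD_t$ is smooth and $g$ fixes none of its points. If $g$ fixes $q\in\cD_0$, then $q$ is a node and $g$ acts trivially on $\omega_{\cD_0}|_q$.
\end{lemma}
\begin{proof}
By averaging coordinates, embed the germ $(\cD,q)$ equivariantly in $T_q\cD_0\times\Delta$. For small $t\neq0$, a small invariant closed ball in $T_q\cD_0$ cuts out a $g$-invariant Milnor fibre in $\cD_t$. If $q$ is smooth, this is a closed disc, contradicting Brouwer's theorem. So $q$ is a node, and the Milnor fibre is an annulus with one boundary circle for each branch. If $g$ exchanged the circles then, as it preserves orientation, it would act by $-1$ on $H_1$. Its Lefschetz number would be $2$, giving a fixed point. Hence $g$ preserves each branch, and the residue along one branch is a $g$-invariant isomorphism $\omega_{\cD_0}|_q\cong\CC$.
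\end{proof}

\begin{proposition}\label{boundary}
Let $S=(C\times D)/G$ be of unmixed type, with $(C,G)$ a triangle curve. Then every point of $\overline{\Mtop}$ is of the form $[Z/G]$ for an action satisfying \textup{(F)}.
\end{proposition}
\begin{proof}
In Theorem \ref{catanese}, $(C',G)$ is again a triangle curve. There are finitely many of these, as each is determined by a pair of generators of $G$. The pairs $(D',G)$ all occur in one family of finite type, namely that of smooth tricanonical curves of genus $g(D)$ with a projective action of $G$. Freeness on $C'\times D'$ is an open condition on its base. So $\Mtop$ is covered by finitely many algebraic families of free quotients $(C'\times D')/G$, with $(C',G)$ constant in each.

A point $[X]\in\overline{\Mtop}$ is therefore the limit of free quotients $(C'\times\cD_t)/G$ along a punctured curve $\Delta\setminus\{0\}$. After a finite base change, the $\cD_t$ extend to a family of stable curves $\cD\to\Delta$, and the $G$-action extends by uniqueness of the stable model \cite{DM69}. Put $Z=C'\times\cD_0$.

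Suppose that $g\ne1$ fixes $(p,q)\in Z$. Since $g$ fixes $p$, it fixes no point of $\cD_t$ for $t\ne0$. By Lemma \ref{lefschetz}, $q$ is a node and $g$ acts trivially on $\omega_{\cD_0}|_q$. On the smooth connected curve $C'$, the automorphism $g$ is nontrivial of finite order, so it fixes finitely many points and acts nontrivially on $\omega_{C'}|_p$. Since $\omega_Z|_{(p,q)}=\omega_{C'}|_p\otimes\omega_{\cD_0}|_q$, condition (F) follows.

By Lemma \ref{quotient}, $(C'\times\cD)/G$ defines a morphism $\Delta\to\Mst$. As $\Mst$ is separated, $X\cong Z/G$.
\end{proof}

\subsection{Liu's four types of singularities}
An analytic germ of $Z$ is one of
\[
N_1=\CC^2,\qquad N_2=\{xy=0\}\subset\CC^3,\qquad N_4=\{xy=uv=0\}\subset\CC^4,
\]
taken at the origin; the index counts the branches. Liu's types are:
\begin{enumerate}
\item[$(U_{1a})$] $N_2$;
\item[$(U_{1b})$] $N_2$ modulo $(x,y,u)\mapsto(\xi x,\xi^{-1}y,\xi^ru)$, where $\xi$ has order $n$ and $(r,n)=1$;
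\item[$(U_{2a})$] $N_4$;
\item[$(U_{2b})$] $N_4$ modulo $(x,y,u,v)\mapsto(y,x,-u,-v)$.
\end{enumerate}

\begin{lemma}\label{types}
If $G$ has finitely many fixed points on $Z$ and every singularity of $Z/G$ is of one of these types, then \textup{(F)} holds.
\end{lemma}
\begin{proof}
In $(U_{1b})$ the generator $\frac{dx}x\wedge du$ of $\omega$ is multiplied by $\xi^r$. In $(U_{2b})$ the generator $\frac{dx}x\wedge\frac{du}u$ is multiplied by $-1$. So each listed group acts faithfully on the fibre of $\omega$. This proves the lemma when the list describes the actions of the stabilizers.

Suppose we know only that the germ $(Z,z)/G_z$ is smooth or isomorphic to a listed one. By the computation just made, its index one cover is some $N_i$. That cover is also $(Z,z)/K$, where $K$ is the kernel of the action of $G_z$ on $\omega_Z|_z$. Thus the punctured germ $(Z,z)$ is a connected unramified cover of $N_i\setminus\{0\}$ of degree $|K|$. For $i=1,2$ the link of $N_i$ is a $3$-sphere, or two $3$-spheres glued along a circle. It is simply connected, so $K=1$. For $i=4$ each punctured branch is simply connected, so $(Z,z)$ has $4|K|$ branches, and again $K=1$.
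\end{proof}

\section{Deformations and connected components}
An \emph{equivariant deformation} of $Z$ over $A$ is a flat deformation together with a $G$-action over $A$ that extends the given one.

\begin{proposition}\label{lift}
Assume \textup{(F)} and put $X=Z/G$. Then $\cZ\mapsto\cZ/G$ is a bijection, natural in $A$, from isomorphism classes of equivariant deformations of $Z$ over $A$ to isomorphism classes of $\QQ$-Gorenstein deformations of $X$ over $A$.
\end{proposition}
\begin{proof}
The map is defined and natural by Lemma \ref{quotient}. For any $\QQ$-Gorenstein family $\cX$ over $A$ put
\[
P(\cX)=\Spec_\cX\bigoplus_{m\in\ZZ}\omega^{[m]}_{\cX/A},
\]
with the $\Gm$-action given by the grading. By Section \ref{qg}, it is flat over $A$ with closed fibre $P(\cX_0)$. For an equivariant deformation $\cZ$, formula \eqref{powers} says that $P(\cZ/G)=P(\cZ)/G$. By (F) the action on $P(\cZ)$ is free, so $P(\cZ)\to P(\cZ/G)$ is finite \'etale. In particular, so is $P(Z)\to P(X)$.

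Now let $\cX$ be a $\QQ$-Gorenstein deformation of $X$. By Lemma \ref{etale}, $P(Z)\to P(X)$ extends to a finite \'etale cover $\rho\colon\cP\to P(\cX)$. Let $\Gamma=G\times\Gm$ act on $P(\cX)$ through $\Gm$. Apply the same lemma to $T=\Gamma\times\cP$, mapped to $P(\cX)$ by $(\gamma,p)\mapsto\gamma\rho(p)$. It extends the action of $\Gamma$ on $P(Z)$ to a unique morphism $\Gamma\times\cP\to\cP$ compatible with $\rho$. This morphism is an action, by uniqueness for $T=\cP$ and $T=\Gamma\times\Gamma\times\cP$.

Since $\cP$ is affine over $\cX$, we obtain $\cP=\Spec_\cX\bigoplus_m\cB_m$ for a graded $\cO_\cX$-algebra with $G$-action. The summand $\cB_0$ is flat over $A$ because $\cP$ is, and it reduces modulo $\mathfrak m$ to the direct image of $\cO_Z$. Hence
\[
\cZ=\Spec_\cX\cB_0
\]
is an equivariant deformation of $Z$. The map $\cO_\cX\to\cB_0^G$ of flat $A$-modules is bijective modulo $\mathfrak m$, hence bijective. So $\cZ/G=\cX$.

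Finally, if we start from $\cX=\cZ'/G$, uniqueness in Lemma \ref{etale} identifies $\cP$ with $P(\cZ')$, compatibly with $\Gamma$. Taking degree zero gives $\cZ\cong\cZ'$. The two constructions are therefore inverse to each other.
\end{proof}

We write $\Def$ for the base of a universal formal deformation.

\begin{theorem}\label{smooth}
Let $G$ act with finitely many fixed points on a product $Z=C\times D$ of stable curves. Suppose that every singularity of $X=Z/G$ is of type $(U_{1a})$, $(U_{1b})$, $(U_{2a})$ or $(U_{2b})$, or just that \textup{(F)} holds. Then $X$ has a universal, hence semiuniversal, $\QQ$-Gorenstein deformation. Its base is $(\Def_C\times\Def_D)^G$ and is smooth.
\end{theorem}
\begin{proof}
By Lemma \ref{types}, (F) holds in either case. A stable curve has $\Hom(\Omega,\cO)=0$ and a smooth universal deformation space \cite[Section 1]{DM69}. Since $\Omega_Z$ is the sum of the pullbacks of $\Omega_C$ and $\Omega_D$, the K\"unneth formula gives
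\[
\Hom(\Omega_Z,\cO_Z)=0,\qquad
\Ext^1(\Omega_Z,\cO_Z)=\Ext^1(\Omega_C,\cO_C)\oplus\Ext^1(\Omega_D,\cO_D).
\]
By the first equality, $Z$ has no infinitesimal automorphisms, so $\Def_Z$ exists \cite{Sch68}. As $Z$ is reduced, the second says that the product map $\Def_C\times\Def_D\to\Def_Z$ is bijective on tangent spaces. Its source is smooth, so it is an isomorphism.

The group $G$ acts on $\Def_Z$ by changing the identification of the closed fibre with $Z$. An $A$-point is invariant exactly when every $g\in G$ extends to the corresponding deformation. These extensions are unique, so they form an action. Thus $(\Def_Z)^G$ pro-represents the equivariant deformations of $Z$ and, by Proposition \ref{lift}, the $\QQ$-Gorenstein deformations of $X$. By averaging we may choose coordinates on $\Def_Z$ in which $G$ acts linearly. Then $(\Def_Z)^G$ is a linear subspace, hence smooth.

Since the dualizing sheaves are ample, Grothendieck's existence theorem algebraizes the two formal curves, and the $G$-action on their product, over the complete local ring of $(\Def_Z)^G$. The fixed locus is proper with finite closed fibre, so Lemma \ref{quotient} applies. The quotient is a projective family realizing the universal deformation.
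\end{proof}

\begin{corollary}\label{components}
Let $S=(C\times D)/G$ be isogenous to a product and of unmixed type, with $(C,G)$ a triangle curve. Put $a=K_S^2$ and $b=\chi(\cO_S)$. Then $\overline{\Mtop}$ is a union of connected components of $\Mst$.
\end{corollary}
\begin{proof}
Small deformations of a smooth surface are smooth and diffeomorphic to it. So $\Mtop$ is open in $\Mst$, and its closure is a union of irreducible components. By Proposition \ref{boundary}, Theorem \ref{smooth} and Section \ref{moduli}, the space $\Mst$ is normal at every point of this closure. Hence no other irreducible component meets it.
\end{proof}

\end{document}
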